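\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\intr}{int}

\title{Yuan's Lemma for Many Quadratic Forms and the Hopf Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the maximum of $m$ real quadratic forms is nonnegative everywhere. For $m=2$, Yuan's lemma gives a positive semidefinite convex combination of the forms, and for $m=3$ Chen and Yuan found one with at most one negative eigenvalue. We study the least number $\nu(m)$ of negative eigenvalues that can be guaranteed for $m$ forms. We prove that the bound $\nu(m)\leq m-2$ is attained if and only if $m\in\{2,3,4,6,10\}$, by a reduction to the Hopf invariant one theorem. We also construct systems showing that $\nu(m)\geq m-O(\sqrt m)$. This determines $\nu(m)$ asymptotically, and exactly for all $m\leq 13$. We give applications to second-order optimality conditions and to zeros of quadratic maps.
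\end{abstract}
\maketitle

\section{Introduction}

A positive semidefinite convex combination of symmetric matrices $C_1,\ldots,C_m\in\R^{n\times n}$ certifies that the inequalities $x^\top C_ix<0$ have no common solution, that is,
\begin{equation}\label{eq:max}
\max_{1\leq i\leq m}x^\top C_ix\geq 0\quad\text{for all }x\in\R^n.
\end{equation}
Yuan's lemma \cite{Yuan} says that for $m=2$ such a certificate exists whenever \eqref{eq:max} holds. It is a basic tool in the analysis of trust region subproblems and of second-order optimality conditions \cite{BT,Haeser,Yuan}. The lemma fails for $m=3$, but Chen and Yuan \cite{CY} showed that in this case some convex combination has at most one negative eigenvalue. We consider the same question for arbitrary $m\geq2$. Let $\nu(m)$ be the least number such that, for every $n$ and all $C_1,\ldots,C_m$ satisfying \eqref{eq:max}, some convex combination of the $C_i$ has at most $\nu(m)$ negative eigenvalues. Thus $\nu(2)=0$ and $\nu(3)=1$.

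Yuan's lemma and its relatives are surveyed in \cite{HUT}, and finding a counterpart for more than two forms is among the open problems collected in \cite{HU}. In \cite{Haeser}, the lemma is extended to any number of matrices which span a space of dimension at most two. In \cite{Aru12}, criteria for \eqref{eq:max} are given in terms of the matrices $C_i$. As for the number of negative eigenvalues, the topological theory of quadratic maps \cite{Agr90,AL} implies $\nu(m)\leq m-2$, which recovers the results of Yuan and of Chen and Yuan. To our knowledge this is the best bound previously available, and neither its sharpness for general $m$ nor the asymptotic size of $\nu(m)$ was known. Our first result shows that the bound is sharp for exactly five values of $m$.

\begin{restatable}{theorem}{MainUpper}\label{thm:upper}
If $m\in\{2,3,4,6,10\}$, then $\nu(m)=m-2$. For every other $m\geq 2$, we have $\nu(m)\leq m-3$.
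\end{restatable}

For instance, five forms satisfying \eqref{eq:max} always have a convex combination with at most two negative eigenvalues, while six forms may require four. The extremal systems come from the classical Hopf maps. The content of Theorem \ref{thm:upper} is that no other dimension admits one. It is proved in Section \ref{sec:extremal}.

Direct sums of Hopf maps give lower bounds of about $8m/9$, so one might expect Theorem \ref{thm:upper} to improve by a constant factor for large $m$. Our second result rules this out.

\begin{restatable}{theorem}{MainLower}\label{thm:lower}
If $m=2r^2-r$ with $r\geq2$, then $\nu(m)\geq m-r$. For general $m$,
\[\nu(m)\geq m-\sqrt{m/2}-O(m^{1/4}).\]
In particular, $\nu(m)/m\to1$ as $m\to\infty$.
\end{restatable}

Theorem \ref{thm:lower} is proved in Section \ref{sec:construction} by an explicit construction. For small $m$ our upper and lower bounds agree.

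\begin{restatable}{corollary}{SmallValues}\label{cor:values}
The function $\nu$ takes the following values.
\[
\begin{array}{c|cccccccccccccc}
m&2&3&4&5&6&7&8&9&10&11&12&13&15&19\\ \hline
\nu(m)&0&1&2&2&4&4&5&6&8&8&9&10&12&16
\end{array}
\]
\end{restatable}

Our main application concerns nonlinear programs whose Lagrange multipliers are not unique. Baccari and Trad \cite{BT} used Yuan's lemma to obtain a second-order condition with a single multiplier when the multipliers form a bounded segment. Conditions which bound the index of the Hessian of the Lagrangian are developed in \cite{AS,Aru00}. The function $\nu$ gives the best such bound in terms of the dimension of the multiplier set.

\begin{restatable}{corollary}{SecondOrder}\label{cor:nlp}
Let $x^*$ be a local minimizer of a nonlinear program with $C^2$ data at which the Mangasarian--Fromovitz constraint qualification holds. Suppose that the set of Lagrange multipliers has dimension $N\geq1$, and let $W$ be a linear subspace of the critical cone. Then for some multiplier the Hessian of the Lagrangian has at most $\nu(N+1)$ negative eigenvalues on $W$. This bound is attained for every $N$, and it is at most $N-2$ unless $N\in\{1,2,3,5,9\}$.
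\end{restatable}

Section \ref{sec:prelim} sets up notation and states the topological results that we use. Section \ref{sec:main} explains the steps behind the two theorems and contains examples, and Section \ref{sec:conclusions} records what remains open. The proofs occupy Sections \ref{sec:spectral}--\ref{sec:applications}.

\section{Notation and Preliminaries}\label{sec:prelim}

We identify a symmetric matrix $Q$ with the form $Q(x)=x^\top Qx$, and write $\ind Q$ for its number of negative eigenvalues. The closed unit ball of $\R^n$ is $D^n$ and its boundary is $\Sph^{n-1}$. All homology and cohomology groups have coefficients in $\Z_2$, and $\dim H^*$ denotes the sum of the dimensions in all degrees.

A \emph{pencil} on a nonempty compact convex set $\Delta\subseteq\R^N$, $N\geq1$, is an affine map $\lambda\mapsto Q_\lambda$ from $\R^N$ to the symmetric $n\times n$ matrices, for some $n\geq1$. Its \emph{index} is $\min_{\lambda\in\Delta}\ind Q_\lambda$. We call the pencil \emph{covering} if
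\[\text{for every }x\in\R^n\text{ there is }\lambda\in\Delta\text{ with }Q_\lambda(x)\geq0.\]
When $\Delta$ is a simplex, this is condition \eqref{eq:max} for the matrices at its vertices. Since the condition $\ind Q\geq e$ is open, the sets
\[U_e=\{\lambda\in\Delta\mid \ind Q_\lambda\leq e\}\]
are compact. They are semialgebraic when $\Delta$ is a simplex.

Let $E_\lambda$ be the sum of the eigenspaces of $Q_\lambda$ with negative eigenvalues, and let $F_\lambda=E_\lambda^\perp$. Over any set on which $\ind Q_\lambda$ is constant, these spaces form vector bundles $E$ and $F$ with trivial direct sum. Suppose that $x=u+v\neq0$, where $u\in F_\lambda$ and $v\in E_\lambda$, and that $Q_\lambda(x)\geq0$. Then $u\neq0$, and
\begin{equation}\label{eq:retract}
Q_\lambda(u+sv)=Q_\lambda(u)+s^2Q_\lambda(v)\geq0\quad\text{for }0\leq s\leq1.
\end{equation}
After normalizing, this deformation retracts $\{x\in\Sph^{n-1}\mid Q_\lambda(x)\geq0\}$ onto the unit sphere of $F_\lambda$. The retraction commutes with $x\mapsto-x$ and is continuous in $\lambda$ on sets of constant index.

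\subsection{Background}

\subsubsection{Semialgebraic Sets}
Finitely many compact semialgebraic sets can be triangulated simultaneously. So singular and sheaf cohomology agree for them, and Mayer--Vietoris sequences are available. We use three further facts.
\begin{itemize}
\item A compact semialgebraic set $U\subseteq\R^N$ has $H^i(U)=0$ for $i\geq N$, by Alexander duality.
\item (Vietoris--Begle \cite[Section 6.9]{Spanier}.) A continuous surjection of compact semialgebraic sets with contractible fibers induces an isomorphism in cohomology.
\item (Smith inequality \cite[Chapter III]{Bredon}.) If $\sigma$ is a semialgebraic involution of a compact semialgebraic pair $(K,L)$, then the fixed pair satisfies $\dim H^*(K^\sigma,L^\sigma)\leq\dim H^*(K,L)$.
\end{itemize}

\subsubsection{Vector Bundles}
Our reference is \cite{MS}. A real vector bundle $F$ of rank $p$ over $B$, with disc bundle $D(F)$ and sphere bundle $S(F)$, has a Thom class $\tau_F\in H^p(D(F),S(F))$. This class freely generates $H^*(D(F),S(F))$ as an $H^*(B)$-module, and the Stiefel--Whitney classes are determined by $\Sq^i\tau_F=w_i(F)\tau_F$. If $E$ has rank $d$, then $\tau_{E\oplus F}$ restricts to $w_d(E)\tau_F$ on $(D(F),S(F))$. If $E\oplus F$ is trivial, then the total classes satisfy $w(E)=w(F)^{-1}$.

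We also need the projective bundle formula. Let $t$ be the first Stiefel--Whitney class of the tautological line bundle on $\mathbb{P}(F)$. Then $H^*(\mathbb{P}(F))$ is a free $H^*(B)$-module on $1,t,\ldots,t^{p-1}$, and $\sum_{i=0}^pw_i(F)t^{p-i}=0$.

\subsubsection{Hopf Invariant One}
We use Adams' theorem in the following form.

\begin{theorem}[Adem, Adams {\cite[Theorem 4.6.1]{Adams}}]\label{thm:adams}
Let $d\geq1$ with $d\notin\{1,2,4,8\}$. Let $(K,L)$ be a pair of spaces, $p\geq1$, and let $u\in H^p(K,L)$ satisfy $\Sq^iu=0$ for $0<i<d$. Then $\Sq^du$ is a finite sum of terms $\theta(z)$, where $\theta$ is in the Steenrod algebra and $z\in H^{p+j}(K,L)$ for some $0<j<d$.
\end{theorem}

If $d$ is not a power of two, this follows from the Adem relations. If $d\geq16$ is a power of two, it follows from Adams' factorization of $\Sq^d$ through secondary operations, applied to the mapping cone of $L\to K$. Both the terms of that factorization and its indeterminacy have the stated form.

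\section{Main Results}\label{sec:main}

\subsection{Covering Pencils}

It is convenient to allow parameter sets other than simplices. This does not change the problem.

\begin{restatable}{lemma}{Reduction}\label{lem:reduction}
Suppose that there is a covering pencil of index at least $d$ on a compact convex subset of $\R^N$. Then there is one on an $N$-simplex, which moreover satisfies $\ind Q_\lambda>d$ on the boundary of the simplex. In particular, $\nu(N+1)$ is the supremum of the indices of all covering pencils on compact convex subsets of $\R^N$.
\end{restatable}

The direct sum of covering pencils on $\Delta$ and $\Delta'$ is a covering pencil on $\Delta\times\Delta'$, and the indices add. So Lemma \ref{lem:reduction} gives
\begin{equation}\label{eq:super}
\nu(N+N'+1)\geq\nu(N+1)+\nu(N'+1).
\end{equation}

\begin{example}\label{ex:hopf}
Let $\mathbb{A}$ be the real numbers, complex numbers, quaternions or octonions, of real dimension $d\in\{1,2,4,8\}$. The Hopf map
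\[h:\mathbb{A}^2\to\R\times\mathbb{A}=\R^{d+1},\qquad h(a,b)=(|a|^2-|b|^2,\,2a\bar b),\]
satisfies $|h(x)|=|x|^2$. For $\lambda=(\lambda_0,\lambda')$, the form $\langle\lambda,h\rangle$ has matrix
\[\begin{bmatrix}\lambda_0I&M\\M^\top&-\lambda_0I\end{bmatrix},\]
where $M$ is left multiplication by $\lambda'$. This matrix has trace zero and square $|\lambda|^2I$, so it has $d$ negative eigenvalues when $\lambda\neq0$. Hence $Q_\lambda(x)=\langle\lambda,h(x)\rangle-|x|^2$ has at least $d$ negative eigenvalues for every $\lambda$. It is a covering pencil on $D^{d+1}$, since for $x\neq0$ we may take $\lambda=h(x)/|x|^2$. Therefore $\nu(d+2)\geq d$.
\end{example}

\subsection{Upper Bounds on the Index}

We first locate a cohomology class which certifies the covering property.

\begin{restatable}{proposition}{TopClass}\label{prop:topclass}
A covering pencil on an $N$-simplex has index $d\leq N-1$. If $d=N-1$, then $w_d(E)\neq0$ in $H^d(U_d)$.
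\end{restatable}

Proposition \ref{prop:topclass} comes from the spectral sequence of Agrachev and Lerario \cite{Agr90,AL}, and we claim no novelty for its first assertion. For three quadrics, the corresponding certificate of emptiness is a noncontractible loop of combinations with one negative eigenvalue, as used in \cite{Agr88,BD}.

When $d=N-1\geq1$, the class $w_d(E)$ is nonzero on a closed hypersurface $Z\subseteq\R^{d+1}$ near $U_d$. If $Z$ were a sphere, as in Example \ref{ex:hopf}, a theorem of Milnor \cite{Milnor} would give $d\in\{1,2,4,8\}$. However, we have no control over the topology of $Z$, and the class alone does not restrict $d$. Indeed, every torus $(\Sph^1)^d$ embeds in $\R^{d+1}$, and the product of $d$ M\"obius bundles over it has $w_d\neq0$.

To go further, we use the covering property in all cohomological degrees at once. Together with the Smith inequality, it forces the Thom class of $F$ to extend from $Z$ to a free generator over the whole region outside $Z$, although the bundle itself need not extend. This region contains the sphere $\partial\Delta$, and Theorem \ref{thm:adams} then applies.

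\begin{restatable}{theorem}{Extremal}\label{thm:extremal}
If $d\geq1$ and there is a covering pencil of index $d$ on a compact convex subset of $\R^{d+1}$, then $d\in\{1,2,4,8\}$.
\end{restatable}

\subsection{Pencils of Large Index}

In a direct sum of Hopf pencils, each summand has one more parameter than its index. The next construction has index of order $r^2$ with only $r-1$ extra parameters.

\begin{restatable}{proposition}{Flags}\label{prop:flags}
Let $\F$ be $\R$, $\mathbb{C}$ or $\mathbb{H}$, let $\beta=\dim_\R\F$, and let $r\geq2$. Let $\Delta$ be the set of positive semidefinite Hermitian $r\times r$ matrices over $\F$ with trace $\binom r2$. Then
\[Q_\Lambda(x_1,\ldots,x_{r-1})=\sum_{j=1}^{r-1}x_j^*(\Lambda-jI)x_j,\qquad x_j\in\F^r,\]
is a covering pencil on $\Delta$ of index at least $\beta\binom r2$. Consequently, $\nu\left(\beta\binom r2+r\right)\geq\beta\binom r2$.
\end{restatable}

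The covering property rests on the fact that $r-1$ vectors cannot span $\F^r$. The same fact shows that the rank bounds for semidefinite programs \cite{Barvinok,Pataki} are sharp. The large index comes from using a different threshold $j$ in each block.

\begin{example}
Taking $\F=\mathbb{H}$ and $r=5$ gives $\nu(45)\geq40$. A direct sum of Hopf pencils with at most $44$ parameters has index at most $\lfloor\frac89\cdot44\rfloor=39$.
\end{example}

\subsection{Zeros and Ranges of Quadratic Maps}

For a homogeneous quadratic map $f=(f_1,\ldots,f_k):\R^n\to\R^k$, set $\ind f=\min_{\lambda\neq0}\ind\langle\lambda,f\rangle$. If $\ind f\geq k$, then $f$ has a regular zero and is therefore surjective \cite[Chapter 20]{AS}. The function $\nu$ governs the weaker properties of having a nontrivial zero or a dense image.

\begin{restatable}{corollary}{Maps}\label{cor:maps}
Let $k\geq2$ and let $f:\R^n\to\R^k$ be a homogeneous quadratic map.
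\begin{enumerate}
\item[(i)] If $\ind f>\nu(k)$, then $f$ has dense image.
\item[(ii)] If $\ind f>\nu(k+1)$, then $f$ has a nontrivial zero.
\end{enumerate}
Moreover, there is a homogeneous quadratic map to $\R^k$ of index $\nu(k)$ which has neither property.
\end{restatable}

So index $k-2$ forces a dense image unless $k\in\{2,3,4,6,10\}$, and index $k-1$ forces a nontrivial zero unless $k\in\{2,3,5,9\}$. The statement about zeros can also be deduced from the constant index case in \cite[Section 7]{AL} together with \cite{Milnor}, since there the relevant cycle is the whole sphere of combinations. In the other direction, Theorem \ref{thm:lower} yields $k$ quadrics with no common real projective point whose nonzero combinations all have at least $k-O(\sqrt k)$ eigenvalues of each sign.

\section{Conclusions}\label{sec:conclusions}

We have determined when $m-2$ negative eigenvalues are needed in Yuan's lemma for $m$ forms, and shown that the optimal number is asymptotic to $m$. We have not determined the lower order term. For $m>10$ our results give
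\[3\leq m-\nu(m)\leq\sqrt{m/2}+O(m^{1/4}),\]
and the first undecided value is $\nu(14)\in\{10,11\}$. In particular, we do not know whether $m-\nu(m)$ is unbounded. Our upper bound uses the fact that a hypersurface separates the parameter space, so cycles of higher codimension will require another argument.

\section{Reduction to a Simplex and the Spectral Sequence}\label{sec:spectral}

\Reduction*

\begin{proof}
Let $Q$ be the given pencil on $\Delta$. The open set $\{\lambda\in\R^N\mid\ind Q_\lambda\geq d\}$ contains a convex neighborhood of $\Delta$, and therefore a polytope $\Pi\supseteq\Delta$. Write $\Pi=\{\ell_1\geq0,\ldots,\ell_s\geq0\}$ with each $\ell_j$ affine, and set
\[Q'_\lambda=Q_\lambda\oplus\ell_1(\lambda)I_{d+1}\oplus\cdots\oplus\ell_s(\lambda)I_{d+1}.\]
Then $\ind Q'_\lambda\geq d$ on $\Pi$ and $\ind Q'_\lambda\geq d+1$ outside $\Pi$. The new blocks are positive semidefinite on $\Delta$, so $Q'$ is covering on $\Delta$ and on every larger set. Any simplex containing $\Pi$ in its interior is as required.

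The last assertion follows because covering pencils on an $N$-simplex correspond to tuples $C_1,\ldots,C_{N+1}$ satisfying \eqref{eq:max}.
\end{proof}

The following proof uses the two projections of an incidence set, as in \cite[Section 2]{AL}. We work with a closed incidence set so that both projections are proper.

\TopClass*

\begin{proof}
Let $\Delta$ be the simplex and set
\[P=\{(\lambda,[x])\in\Delta\times\RP^{n-1}\mid Q_\lambda(x)\geq0\}.\]
Let $t\in H^1(P)$ be the first Stiefel--Whitney class of the tautological line bundle. The fibers of $P\to\RP^{n-1}$ are convex, and they are nonempty because the pencil is covering. By the Vietoris--Begle theorem, $t^{n-1}\neq0$ in $H^{n-1}(P)$.

Now consider $\pi:P\to\Delta$. By \eqref{eq:retract}, the fiber over $\lambda$ deformation retracts onto $\mathbb{P}(F_\lambda)$, a projective subspace of dimension $n-1-\ind Q_\lambda$. For $0\leq j\leq n-1$, the stalk of $R^j\pi_*\Z_2$ at $\lambda$ is therefore generated by $t^j$, and it is nonzero exactly when $\lambda\in U_{n-1-j}$. Thus $R^j\pi_*\Z_2$ is the constant sheaf on the closed set $U_{n-1-j}$, extended by zero. The Leray spectral sequence is
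\[E_2^{i,j}=H^i(U_{n-1-j})\ \Longrightarrow\ H^{i+j}(P).\]
Its terms of total degree $n-1$ are the groups $H^e(U_e)$. They vanish for $e<d$, since then $U_e$ is empty, and for $e\geq N$, since $U_e\subseteq\R^N$. As $H^{n-1}(P)\neq0$, we conclude that $d\leq N-1$.

Suppose that $d=N-1$, and write $U=U_d$ and $p=n-d$. Note that $p\geq1$ because $P$ is nonempty. The only nonzero term of total degree $n-1$ is $E_2^{d,p-1}=H^d(U)$. It lies in the top nonzero row, so it receives no nonzero differential. Hence $H^{n-1}(P)=E_\infty^{d,p-1}$ is a subgroup of $H^d(U)$. The same reasoning applies to $\pi^{-1}(U)\to U$, and restriction is the identity on $E_2^{d,p-1}$. So $H^{n-1}(P)\to H^{n-1}(\pi^{-1}(U))$ is injective. By \eqref{eq:retract}, it follows that $t^{n-1}\neq0$ on the projective bundle $\mathbb{P}(F)$ over $U$.

Expand the powers of $t$ in the basis $1,t,\ldots,t^{p-1}$ of $H^*(\mathbb{P}(F))$. Let $s_j\in H^j(U)$ be the coefficient of $t^{p-1}$ in $t^{p-1+j}$, so that $s_0=1$ and $s_j=0$ for $j<0$. Multiplying the relation $\sum_iw_i(F)t^{p-i}=0$ by $t^{j-1}$ gives $\sum_iw_i(F)s_{j-i}=0$ for $j\geq1$. Thus $\sum_js_j=w(F)^{-1}=w(E)$. All other coefficients of $t^{n-1}=t^{p-1+d}$ have degree at least $d+1=N$, and so they vanish. Therefore $0\neq t^{n-1}=w_d(E)t^{p-1}$.
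\end{proof}

\section{Pencils of Maximal Index}\label{sec:extremal}

We begin with a consequence of Theorem \ref{thm:adams} for families which resemble sphere bundles only in cohomology. Let $B$ be a space with the homotopy type of a CW complex, let $Y\subseteq B\times D^n$, and let $p\geq1$. We call $\tau\in H^p(B\times D^n,Y)$ a \emph{Thom class} if
\[H^j(B)\to H^{j+p}(B\times D^n,Y),\qquad a\mapsto a\tau,\]
is an isomorphism for every integer $j$. In this case we define $v_i\in H^i(B)$ by $\Sq^i\tau=v_i\tau$.

\begin{lemma}\label{lem:thom}
Let $\tau$ be a Thom class and let $d\geq1$. If there is a map $g:\Sph^d\to B$ with $g^*v_d\neq0$, then $d\in\{1,2,4,8\}$.
\end{lemma}

\begin{proof}
We first show that any class $a\in H^j(B)$ with $0<j<d$ can be killed without losing the hypotheses. If $j=1$, let $q:B'\to B$ be the double cover classified by $a$. If $j\geq2$, let $q$ be the pullback of the path fibration along a map $B\to K(\Z_2,j)$ representing $a$. In both cases $q^*a=0$, and $B'$ has the homotopy type of a CW complex. Let $Y'\subseteq B'\times D^n$ be the preimage of $Y$, and let $\tau'$ be the pullback of $\tau$.

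We claim that $\tau'$ is a Thom class. For $j=1$, multiplication by $\tau$ and $\tau'$ maps the Gysin sequence of $q$ to the Gysin sequence of the double cover $(B'\times D^n,Y')\to(B\times D^n,Y)$, and the five lemma applies. For $j\geq2$, compare the Serre spectral sequences of these two fibrations. Their fiber is $K=K(\Z_2,j-1)$, and their coefficient systems are constant because $K(\Z_2,j)$ is simply connected. Since $\tau'$ is pulled back from the base, multiplication by it induces a morphism of spectral sequences. On the second page this morphism is
\[H^i(B)\otimes H^l(K)\to H^{i+p}(B\times D^n,Y)\otimes H^l(K),\qquad b\otimes c\mapsto b\tau\otimes c.\]
It is an isomorphism, which proves the claim.

Since $H^j(\Sph^d)=0$, the map $g$ lifts to $g':\Sph^d\to B'$. The classes associated to $\tau'$ are $v_i'=q^*v_i$, so $(g')^*v'_d\neq0$. By repeating the construction, we can kill any finite set of classes of degrees strictly between $0$ and $d$.

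Now suppose that $d\notin\{1,2,4,8\}$. After killing $v_1,\ldots,v_{d-1}$, we have $\Sq^i\tau=0$ for $0<i<d$. Theorem \ref{thm:adams} and the Thom property give a finite sum
\[\Sq^d\tau=\sum_l\theta_l(a_l\tau),\qquad0<\deg a_l<d.\]
After killing the $a_l$ as well, we have $\Sq^d\tau=0$ and therefore $v_d=0$. This contradicts $g^*v_d\neq0$.
\end{proof}

Next we move the class of Proposition \ref{prop:topclass} onto a hypersurface.

\begin{lemma}\label{lem:hypersurface}
Under the hypotheses of Theorem \ref{thm:extremal}, there are a covering pencil $Q$ on a simplex $\Delta\subseteq\R^{d+1}$ and a closed connected piecewise linear $d$-manifold $Z\subseteq\intr\Delta$ such that $\ind Q_\lambda=d$ on $Z$ and $\langle w_d(E),[Z]\rangle\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reduction} and Proposition \ref{prop:topclass}, there is a covering pencil of index $d$ on a $(d+1)$-simplex $\Delta$ such that $U=U_d$ lies in $\intr\Delta$ and $w_d(E)\neq0$ on $U$. Replace $Q_\lambda$ by $Q_\lambda+\epsilon I$, keeping the set $U$ fixed. The new pencil is covering, and by compactness it still has index $d$ for small $\epsilon>0$. On $U$ it is nonsingular with exactly $d$ negative eigenvalues, and the bundle $E$ is unchanged. So $\ind Q_\lambda=d$ on a neighborhood of $U$.

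Inside this neighborhood, choose a compact piecewise linear $(d+1)$-manifold $W$ with $U\subseteq W\subseteq\intr\Delta$. Then $w_d(E)\neq0$ in $H^d(W)$. The map
\[H_d(W)\to H_d(W,\partial W)\cong H_d(\R^{d+1},\R^{d+1}\setminus\intr W)\]
factors through $H_d(\R^{d+1})=0$. Hence $H_d(\partial W)\to H_d(W)$ is surjective, and $w_d(E)$ is nonzero on the fundamental class of some component $Z$ of $\partial W$.
\end{proof}

Fix $Q$, $\Delta$ and $Z$ as constructed in Lemma \ref{lem:hypersurface}, and set $p=n-d\geq1$. By the Jordan--Brouwer theorem, $\Delta=A\cup B$ with $A\cap B=Z$, where $A$ is the closure of the bounded component of $\R^{d+1}\setminus Z$ and $B$ is the closure of $\Delta\setminus A$. Both are compact polyhedra. As chains modulo two, they satisfy
\begin{equation}\label{eq:boundaries}
\partial A=Z,\qquad\partial B=Z+\partial\Delta.
\end{equation}
For a compact polyhedron $S\subseteq\Delta$, define
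\[Y_S=\{(\lambda,x)\in S\times\Sph^{n-1}\mid Q_\lambda(x)\geq0\},\qquad\cH^*(S)=H^*(S\times D^n,Y_S).\]
By \eqref{eq:retract}, the inclusion $(D(F),S(F))\subseteq(Z\times D^n,Y_Z)$ is a homotopy equivalence on each member of the pair. So $\cH^*(Z)$ is freely generated over $H^*(Z)$ by $\tau_F\in\cH^p(Z)$.

\begin{proposition}\label{prop:extend}
For $S=A$ or for $S=B$, there is a Thom class $\tau\in\cH^p(S)$ which restricts to $\tau_F$.
\end{proposition}

\begin{proof}
The projection $Y_\Delta\to\Sph^{n-1}$ has nonempty convex fibers. By the Vietoris--Begle theorem and the five lemma, projection induces an isomorphism $H^*(D^n,\Sph^{n-1})\cong\cH^*(\Delta)$. Thus $\cH^*(\Delta)$ has a single nonzero element $\gamma$, which is the restriction of the Thom class of the trivial bundle $\Delta\times\R^n$. Over $Z$ this bundle is $E\oplus F$, so the image of $\gamma$ in $\cH^*(Z)$ is $w_d(E)\tau_F\neq0$.

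It follows that $\cH^*(\Delta)\to\cH^*(A)\oplus\cH^*(B)$ is injective. The Mayer--Vietoris sequence therefore reduces to the short exact sequence
\begin{equation}\label{eq:mv1}
0\to\cH^*(\Delta)\to\cH^*(A)\oplus\cH^*(B)\to\cH^*(Z)\to0.
\end{equation}
Since $\Delta$ is contractible, we also have the short exact sequence
\begin{equation}\label{eq:mv2}
0\to H^*(\Delta)\to H^*(A)\oplus H^*(B)\to H^*(Z)\to0.
\end{equation}
Comparing dimensions gives
\begin{equation}\label{eq:count}
\dim\cH^*(A)+\dim\cH^*(B)=1+\dim H^*(Z)=\dim H^*(A)+\dim H^*(B).
\end{equation}
The involution $(\lambda,x)\mapsto(\lambda,-x)$ of $(S\times D^n,Y_S)$ has fixed pair $(S\times\{0\},\emptyset)$. By the Smith inequality, $\dim\cH^*(S)\geq\dim H^*(S)$. So \eqref{eq:count} forces
\begin{equation}\label{eq:equal}
\dim\cH^*(S)=\dim H^*(S)\quad\text{for both }S=A\text{ and }S=B.
\end{equation}

Since $Z$ is connected, $\cH^p(Z)=\{0,\tau_F\}$. By \eqref{eq:mv1}, there are $S\in\{A,B\}$ and $\tau\in\cH^p(S)$ such that $\tau$ restricts to $\tau_F$. The sequence \eqref{eq:mv2} shows in degree zero that $A$ and $B$ are connected, and in positive degrees that $H^*(A)\oplus H^*(B)\to H^*(Z)$ is injective. Hence $H^*(S)\to H^*(Z)$ is injective in every degree. If $a\in H^*(S)$ satisfies $a\tau=0$, then $(a|_Z)\tau_F=0$, so $a|_Z=0$ and $a=0$. Thus $a\mapsto a\tau$ is injective, and by \eqref{eq:equal} it is an isomorphism.
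\end{proof}

\Extremal*

\begin{proof}
Take $S$ and $\tau$ from Proposition \ref{prop:extend}. Let $v=1+v_1+v_2+\cdots\in H^*(S)$ be given by $\Sq^i\tau=v_i\tau$, and let $\bar v=v^{-1}$. By naturality $v|_Z=w(F)$, so $\bar v|_Z=w(E)$ and
\[\langle\bar v_d,[Z]\rangle\neq0.\]
In particular, $Z$ does not bound in $S$. By \eqref{eq:boundaries}, we must have $S=B$, and then $\langle\bar v_d,[\partial\Delta]\rangle\neq0$. The boundary $\partial\Delta$ is a $d$-sphere, so $v_1,\ldots,v_{d-1}$ vanish on it, and $v_d$ and $\bar v_d$ have the same restriction to it. Lemma \ref{lem:thom}, applied to the inclusion $\partial\Delta\subseteq B$, gives $d\in\{1,2,4,8\}$.
\end{proof}

\MainUpper*

\begin{proof}
Proposition \ref{prop:topclass} with $N=m-1$ gives $\nu(m)\leq m-2$, and in particular $\nu(2)=0$. Example \ref{ex:hopf} gives equality for $m\in\{3,4,6,10\}$. Conversely, if $m\geq3$ and $\nu(m)=m-2$, then there is a covering pencil of index $m-2$ on an $(m-1)$-simplex. So $m-2\in\{1,2,4,8\}$ by Theorem \ref{thm:extremal}.
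\end{proof}

\section{Lower Bounds on the Index}\label{sec:construction}

\Flags*

\begin{proof}
We regard $\F^r$ as a right vector space over $\F$. Let $x_1,\ldots,x_{r-1}\in\F^r$ be given. The list $x_j,\ldots,x_{r-1}$ has $r-j$ members, so there is a flag of subspaces
\[V_{r-1}\subseteq\cdots\subseteq V_2\subseteq V_1\subseteq\F^r,\qquad\dim_\F V_j=r-j,\qquad x_j\in V_j.\]
Let $\Lambda$ be the sum of the orthogonal projections onto $V_1,\ldots,V_{r-1}$. Then $\Lambda$ is positive semidefinite and $\tr\Lambda=\sum_j(r-j)=\binom r2$, so $\Lambda\in\Delta$. Since $x_j$ lies in each of $V_1,\ldots,V_j$, we have $x_j^*\Lambda x_j\geq j|x_j|^2$. Hence $Q_\Lambda(x_1,\ldots,x_{r-1})\geq0$, and the pencil is covering.

Now let $\Lambda\in\Delta$ be arbitrary, with eigenvalues $\mu_1,\ldots,\mu_r\geq0$. As a real quadratic form, $Q_\Lambda$ has the eigenvalues $\mu_i-j$, each repeated $\beta$ times. At most $\mu_i$ positive integers $j$ satisfy $j\leq\mu_i$, so $\mu_i-j$ is negative for at least $r-1-\mu_i$ values of $j\in\{1,\ldots,r-1\}$. Therefore
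\[\ind Q_\Lambda\geq\beta\sum_{i=1}^r(r-1-\mu_i)=\beta\bigl(r(r-1)-\tr\Lambda\bigr)=\beta\binom r2.\]
Finally, $\Delta$ is a compact convex subset of an affine space of dimension $\beta\binom r2+r-1$. The bound on $\nu$ follows from Lemma \ref{lem:reduction}.
\end{proof}

\MainLower*

\begin{proof}
The first statement is Proposition \ref{prop:flags} with $\F=\mathbb{H}$. For the second, set $\delta(N)=N-\nu(N+1)$ for $N\geq1$, and $\delta(0)=0$. Then $\delta(N)\leq N$, and $\delta$ is subadditive by \eqref{eq:super}. The first statement with $r=s+1$ reads $\delta(2s^2+3s)\leq s$, and this also holds for $s=0$.

Given $N$, write $N=2s^2+3s+R$ with $R\geq0$ and $s\geq0$ as large as possible. Then $s\leq\sqrt{N/2}$ and $R\leq4s+4$, and
\[\delta(N)\leq s+\delta(R).\]
Using $\delta(R)\leq R$ gives $\delta(N)\leq5\sqrt{N/2}+4$ for all $N$. Applying this bound to $R$ gives
\[\delta(N)\leq s+5\sqrt{2s+2}+4\leq\sqrt{N/2}+O(N^{1/4}).\]
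Now take $N=m-1$. The limit follows since $\nu(m)\leq m-2$.
\end{proof}

\SmallValues*

\begin{proof}
Theorem \ref{thm:upper} covers $m\in\{2,3,4,6,10\}$ and gives $\nu(m)\leq m-3$ otherwise. The remaining values $m=5,7,8,9,11,12,13,15,19$ have the form $d+d'+3$ with
\[(d,d')=(1,1),\ (2,2),\ (1,4),\ (2,4),\ (4,4),\ (1,8),\ (2,8),\ (4,8),\ (8,8),\]
respectively. For these, Example \ref{ex:hopf} and \eqref{eq:super} give $\nu(m)\geq d+d'=m-3$.
\end{proof}

\section{Optimality Conditions and Quadratic Maps}\label{sec:applications}

\SecondOrder*

\begin{proof}
Under the constraint qualification the multipliers form a nonempty polytope $\Delta$. For every critical direction, there is a multiplier for which the Hessian of the Lagrangian is nonnegative in that direction \cite{BS}; see also \cite[Section 3]{Haeser}. The Hessian depends affinely on the multiplier. So, if $W\neq0$, its restriction to $W$ is a covering pencil on $\Delta$, and Lemma \ref{lem:reduction} bounds the index by $\nu(N+1)$. By Theorem \ref{thm:upper}, this is at most $N-2$ for $N\notin\{1,2,3,5,9\}$.

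For sharpness, choose $C_1,\ldots,C_{N+1}$ satisfying \eqref{eq:max} whose convex combinations all have at least $\nu(N+1)$ negative eigenvalues. Consider minimizing $z$ subject to $\frac12C_i(x)\leq z$ for all $i$. The origin is a minimizer and satisfies the constraint qualification. The multipliers form the standard $N$-simplex, the critical cone is $\R^n\times\{0\}$, and the Hessian of the Lagrangian on this subspace is $\sum_i\lambda_iC_i$.
\end{proof}

\Maps*

\begin{proof}
(i) The image of $f$ is a cone. If it is not dense, then it misses an open simplicial cone. After a linear change of coordinates in $\R^k$, which preserves $\ind f$, this cone is the open negative orthant. Then $f_1,\ldots,f_k$ satisfy \eqref{eq:max}, so $\ind f\leq\nu(k)$.

(ii) Suppose that $f$ has no nontrivial zero, and set $f_{k+1}=-(f_1+\cdots+f_k)$. Then $\max_{i\leq k+1}f_i$ is positive on $\Sph^{n-1}$. So the $k+1$ forms $f_i(x)-\epsilon|x|^2$ satisfy \eqref{eq:max} for some $\epsilon>0$. Each of their convex combinations has the form $\langle\lambda,f(x)\rangle-\epsilon|x|^2$. This form has at least $\ind f$ negative eigenvalues if $\lambda\neq0$, and $n\geq\ind f$ negative eigenvalues if $\lambda=0$. Hence $\ind f\leq\nu(k+1)$.

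For the last statement, let $d=\nu(k)$. Choose $C_1,\ldots,C_k$ satisfying \eqref{eq:max} whose convex combinations all have at least $d$ negative eigenvalues. By compactness, the matrices $C_i+\epsilon I$ retain this property for small $\epsilon>0$. Introduce variables $z_1,\ldots,z_k\in\R^d$ and set
\[f_i(x,z)=C_i(x)+\epsilon|x|^2+|z_i|^2.\]
Then $\max_if_i>0$ away from the origin, so $f$ has no nontrivial zero and its image misses the open negative orthant. Let $\lambda\neq0$. If some $\lambda_i<0$, then $\langle\lambda,f\rangle$ is negative definite in the $d$ variables $z_i$. Otherwise, its restriction to $z=0$ has at least $d$ negative eigenvalues. So $\ind f\geq d$, and equality holds by (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{Agr88} A.~A. Agrachev, \emph{Homology of intersections of real quadrics}, Soviet Math. Dokl. 37 (1988), 493--496.

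\bibitem{Agr90} A.~A. Agrachev, \emph{The topology of quadratic mappings and Hessians of smooth mappings}, J. Soviet Math. 49 (1990), 990--1013.

\bibitem{AL} A. Agrachev and A. Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. 105 (2012), 622--660; arXiv:1012.5731.

\bibitem{AS} A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{Aru00} A.~V. Arutyunov, \emph{Optimality Conditions: Abnormal and Degenerate Problems}, Kluwer, 2000.

\bibitem{Aru12} A.~V. Arutyunov, \emph{Two problems of the theory of quadratic maps}, Funct. Anal. Appl. 46 (2012), 225--227.

\bibitem{BT} A. Baccari and A. Trad, \emph{On the classical necessary second-order optimality conditions in the presence of equality and inequality constraints}, SIAM J. Optim. 15 (2005), 394--408.

\bibitem{Barvinok} A. Barvinok, \emph{A remark on the rank of positive semidefinite matrices subject to affine constraints}, Discrete Comput. Geom. 25 (2001), 23--31.

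\bibitem{BD} G. Blekherman and A. Dunbar, \emph{A topological approach to simple descriptions of convex hulls of sets defined by three quadrics}, arXiv:2405.18282.

\bibitem{BS} J.~F. Bonnans and A. Shapiro, \emph{Perturbation Analysis of Optimization Problems}, Springer, 2000.

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CY} X. Chen and Y. Yuan, \emph{A note on quadratic forms}, Math. Program. 86 (1999), 187--197.

\bibitem{Haeser} G. Haeser, \emph{An extension of Yuan's lemma and its applications in optimization}, J. Optim. Theory Appl. 174 (2017), 641--649.

\bibitem{HU} J.-B. Hiriart-Urruty, \emph{Potpourri of conjectures and open questions in nonlinear analysis and optimization}, SIAM Rev. 49 (2007), 255--273.

\bibitem{HUT} J.-B. Hiriart-Urruty and M. Torki, \emph{Permanently going back and forth between the ``quadratic world'' and the ``convexity world'' in optimization}, Appl. Math. Optim. 45 (2002), 169--184.

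\bibitem{Milnor} J. Milnor, \emph{Some consequences of a theorem of Bott}, Ann. of Math. 68 (1958), 444--449.

\bibitem{MS} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Pataki} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. 23 (1998), 339--358.

\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Yuan} Y. Yuan, \emph{On a subproblem of trust region algorithms for constrained optimization}, Math. Program. 47 (1990), 53--63.

\end{thebibliography}

\end{document}
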